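\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\hth}{\widehat\theta}

\begin{document}

\title[Low rank regression with missing responses]{Low rank multivariate regression with missing responses is computationally hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When all the responses are observed, a singular value decomposition estimates a $p\times n$ regression matrix of rank $r$ with a prediction risk of order $r(p+n)\sigma^2$, whatever the design. When some responses are missing, least squares keeps this rate up to a logarithm. We prove that no polynomial time estimator does so, if continuous learning with errors is exponentially hard. Every such estimator loses a power of $p$, already for $r=2$. The loss persists at constant rank for any polynomial number of responses. No constraint is put on the form of the estimator, and the variance may be known. A loss larger than any power of $\log p$ follows from the subexponential hardness of learning parities with noise, even for well-conditioned designs with entries $\pm1$.
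\end{abstract}

\maketitle

\section{Introduction}
Consider the multivariate regression model
\[
Y=XA+\sigma E,
\]
with an $m\times p$ design $X$, a $p\times n$ matrix $A$ of rank at most $r$, and a matrix $E$ of independent standard Gaussian variables. The estimators of Bunea, She and Wegkamp~\cite{BSW} and of Giraud~\cite{Giraud} combine three properties. Their prediction risk is at most of order $r(p+n)\sigma^2$, they need no assumption on $X$, and they are computed from one singular value decomposition. Giraud shows that this remains true when $\sigma^2$ is unknown, for ranks below an explicit bound; see also~\cite{BW}. Nuclear norm penalization~\cite{RT,KLT} handles more general observation schemes, but its fast rates require conditions on the design. Is efficient, design-free estimation a general feature of low rank models, or is it tied to complete data?

We study the simplest departure from complete data. Only the entries of $Y$ in a known set $\Omega$ are observed, and we want to estimate their means $(XA)_\Omega$. This covers multi-task regression with a shared linear representation, where each response is observed on its own rows of $X$. For an estimator $\hth$, we set $\sigma=1$ and define
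\begin{equation}\label{risk}
R_{\hth}(p,n,r)=\sup\ \E\big[\|\hth-(XA)_\Omega\|^2\big],
\end{equation}
where the supremum runs over all $m$, all $X\in\Z^{m\times p}$, all $\Omega$ with $|\Omega|\le np$ and all $A$ of rank at most $r$. Least squares achieves $R_{\hth}(p,n,r)\le Cr(p+n)\log(enp)$, so missing responses have almost no statistical cost in this sense.

We show that they have a computational cost. Assume that continuous learning with errors (CLWE) requires exponential time. Then every polynomial time estimator satisfies, for some $\delta>0$ and infinitely many $p$,
\[
R_{\hth}(p,p,2)\ge p^{1+\delta}.
\]
Adding responses does not remove the obstacle. For every $K$ there are a constant rank $r$ and a $\delta>0$ such that
\[
R_{\hth}(p,n,r)\ge n\,p^{\delta}\qquad\text{with } n=p^K,
\]
while least squares has a risk $O(n\log p)$. An efficient estimator thus pays $p^\delta$ per response, although each response has only $r$ parameters of its own.

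Mai and Alquier~\cite{MA} prove an oracle inequality for this model, for bounded $XA$ and any sampling distribution. Their estimator is a quasi-posterior mean, with no polynomial bound on its computation. In multi-task learning, empirical risk minimization needs few samples per task~\cite{Baxter,ABBSSU}, whereas the guarantees for efficient methods assume isotropic or restricted isometry designs~\cite{TJJ,TJNO,DDF}. On the negative side, fitting a low rank matrix to incomplete data is hard~\cite{GG,HMRW}. These results concern algorithms that must return a matrix of small rank. They do not exclude that another kind of output estimates $(XA)_\Omega$ well. The same restriction appears for sparse regression in~\cite{ZWJ,GVV}. It was lifted there in~\cite{BDT,KKMR}, under a conjecture on negatively spiked covariances. To our knowledge, the present paper gives the first lower bound for arbitrary efficient estimators in reduced rank regression that rests on a cryptographic problem.

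Section~2 states the hardness hypotheses and two lemmas. Section~3 gives the statistical benchmark and Section~4 the main results. Section~5 treats monotone dropout and random designs, and discusses the size of the gap. The main proofs are in Section~6.

\subsection*{What is new here?}
A periodic function of a linear form is close to a polynomial of moderate degree on the window where the form concentrates. After passing to monomial features, one obtains a linear predictor which fails only on rare points. This idea is due to Alman and Williams~\cite{AW} for parities. Tiegel~\cite{Tiegel} uses a version of it with CLWE for agnostic classification. It does not produce a regression model, because the errors on the rare points are huge.

Our main step is to repair these errors inside a matrix of constant rank. Each response interpolates its own outliers, and all the resulting polynomials lie in one space of small dimension (Lemma~\ref{interp}). At rank two we use another repair, in the spirit of the low rank correction of sparse errors of Jain, Lin and Sahai~\cite{JLS}. We also need the noise to be Gaussian up to a negligible error in total variation. For this we build a rejection kernel, in the tradition of~\cite{BBH}, for the cosine labels considered in~\cite{SZB}. Proposition~\ref{lowdeg} adapts the negative spikes of~\cite{BDT,KKMR} to our setting.

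\subsection*{Notations and conventions}
We write $\|\cdot\|$ for the Euclidean norm, $A_j$ for the $j$-th column of $A$, and $\sigma_1(X)\ge\sigma_2(X)\ge\cdots$ for the singular values of $X$. An \emph{estimator} receives $X$, $\Omega$, $r$ and $Y_\Omega$, may be randomized, and returns any array indexed by $\Omega$. It runs in \emph{polynomial time} if it stops within $S^C$ steps, where $S$ is the bit length of $(X,\Omega,r)$ and $C$ is a constant. Integer designs include rational ones, up to a rescaling. Real inputs are read digit by digit. In our reductions, real operations and Gaussian sampling are done with polynomially many digits. This changes the law of the digits that are read by $o(1)$ in total variation, and we do not mention it again.

\section{A few facts on noisy phases and interpolation}
\subsection{Two testing problems}
In both problems one observes i.i.d.\ pairs $(a_i,b_i)$, where $a_i\in\R^\ell$ and $b_i$ is a noisy version of a phase $\omega_i$. In the \emph{structured case}, $\omega_i=\omega_0+\langle a_i,s\rangle$ for a secret $(\omega_0,s)$. In the \emph{null case}, $\omega_i$ is independent of $a_i$ and $\E[\cos\omega_i]=0$.

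\smallskip\noindent
{\bf CLWE}, with parameter $\gamma>0$. Here $a_i\sim\N(0,I_\ell)$ and $b_i=\omega_i+e_i \bmod 2\pi$, with independent $e_i\sim\N(0,\ell^{-2})$. In the structured case, $\omega_0=0$ and $s$ is uniform on the sphere of radius $\gamma\sqrt\ell$. In the null case, $\omega_i$ is uniform on $[0,2\pi)$.

\smallskip\noindent
{\bf LPN} (learning parities with noise), with parameter $\tau\in(0,1/2)$. Here $a_i$ is uniform on $\{\pm1\}^\ell$, and $b_i$ is $\cos\omega_i$ with its sign flipped with probability $\tau$. In the structured case, $\omega_i=\frac\pi2\sum_t z_t(1-a_{i,t})$ with $z$ uniform on $\{0,1\}^\ell$, so that $\cos\omega_i$ is a parity of $a_i$. In the null case, $\omega_i$ is uniform on $\{0,\pi\}$. For this problem we set $\gamma=\pi/2$.

\smallskip
In both structured cases, $\|s\|\le\gamma\sqrt\ell$ and
\begin{equation}\label{tail}
\p\big(|\langle a_i,s\rangle|>t\big)\le 2e^{-t^2/(2\gamma^2\ell)}.
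\end{equation}
An algorithm \emph{solves} the problem if, for all large $\ell$, it identifies each of the two cases with probability at least $2/3$. It may draw as many pairs as its running time allows. We use the following hypotheses, one at a time.
\begin{itemize}
\item[(H1)] For some $\gamma,c_0>0$, CLWE cannot be solved in time $e^{c_0\ell}$.
\item[(H2)] For some $\gamma>0$ and all $\alpha<1$, CLWE cannot be solved in time $\exp(\ell^\alpha)$.
\item[(H3$_\alpha$)] For some $\tau\in(0,1/2)$, LPN cannot be solved in time $\exp(\ell^\alpha)$.
\end{itemize}
CLWE was introduced by Bruna, Regev, Song and Tang~\cite{BRST}. For $\gamma\ge\sqrt{8\pi}$ in our normalization, they give a quantum reduction to it from worst-case lattice problems. The best known algorithms for these problems take exponential time. Hypothesis (H2) is the form used in~\cite{Tiegel}, where it rests on the subexponential quantum hardness of the same lattice problems. Hypothesis (H1) is its exponential version. The best known algorithm for LPN runs in time $\exp(O(\ell/\log\ell))$~\cite{BKW}, so (H3$_\alpha$) is believed for every $\alpha<1$. It is used with $\alpha$ slightly above $1/2$ in~\cite{YZWGL}.

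The next lemma turns a label into Gaussian observations. We set $H=2$ for CLWE and $H=(1-2\tau)^{-1}$ for LPN. Its proof is in Section~6.

\begin{lemma}\label{gauss}
Let $6\le N\le e^{\ell/2}$ and $\lambda=(24H\sqrt{\log N})^{-1}$. From $b_i$ one can compute, in time polynomial in $\ell$, a random pair $(y_i',y_i'')$ with the following property. Given $\omega_i$, its law is within $N^{-3}$ in total variation of the law of two independent $\N(\lambda\cos\omega_i,1)$ variables.
\end{lemma}

\subsection{Interpolation of outliers}
Let $f(u)=\cos(\omega_0+u)$ and let $z_1,\ldots,z_d$ be real nodes, possibly repeated. Write $P$ for the Hermite interpolant of $f$ at these nodes, and $W(u)=\prod_t(u-z_t)$.

\begin{lemma}\label{interp}
For $k\ge0$, let $\mathcal V$ be the linear span of $P,W,uW,\ldots,u^{k-1}W$. For every set $O$ of at most $k$ real numbers distinct from the nodes, there is $Q\in\mathcal V$ such that
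\[
|f(u)-Q(u)|\le\frac{|W(u)|}{d!}\prod_{o\in O}|u-o|\qquad\text{for all }u\in\R .
\]
\end{lemma}
\noindent{\bf Proof.}
Let $Q$ be the Hermite interpolant of $f$ at the nodes and at the points of $O$. The polynomial $Q-P$ is divisible by $W$ and has degree less than $d+|O|$, so $Q\in\mathcal V$. All the derivatives of $f$ are bounded by $1$. The remainder formula for Hermite interpolation then gives the bound, with $(d+|O|)!\ge d!$ in the denominator. \hfill$\square$

\smallskip
What matters is that $\mathcal V$ has dimension at most $k+1$ and does not depend on $O$.

\section{The case of unlimited computing time}
Let $\mathcal C_r=\{(XA)_\Omega:\rank(A)\le r\}$. The following benchmark is a standard consequence of Warren's theorem~\cite{Warren}, used in the same way in~\cite{Baxter,ABBSSU}. We prove it for completeness.

\begin{proposition}\label{bench}
Let $\hth$ be a point of the closure of $\mathcal C_r$ nearest to $Y_\Omega$. There is a numerical constant $C$ such that, for all $X$, $\Omega$, $\sigma$ and all $A$ of rank at most $r$,
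\[
\E\big[\|\hth-(XA)_\Omega\|^2\big]\le C\,\sigma^2\,r(p+n)\log(e|\Omega|).
\]
\end{proposition}

As with complete data, nothing is assumed on $X$ or on the size of $A$, and the variance is not used.

\section{The case of polynomial time}
Our main result shows that this benchmark is out of reach.

\begin{theorem}\label{main}
Assume {\rm(H1)} and let $\hth$ be a polynomial time estimator.
\begin{enumerate}
\item There is $\delta>0$ such that $R_{\hth}(p,p,2)\ge p^{1+\delta}$ for infinitely many $p$.
\item For every integer $K\ge1$, there are an integer $r$ and $\delta>0$ such that, with $n=p^K$,
\[
R_{\hth}(p,n,r)\ge n\,p^{\delta}\qquad\text{for infinitely many }p.
\]
\end{enumerate}
\end{theorem}

The constants $r$ and $\delta$ depend only on $K$, on the constants in (H1) and on the exponent of the running time. The proof gives a more precise statement. In the hard instances each response is observed $T\ge p^{2\delta}$ times, and the risk is at least of order $|\Omega|/\log|\Omega|$. The raw data $Y_\Omega$ have risk $|\Omega|$. So the estimator gains at most a logarithmic factor from the low rank structure, while least squares gains a factor of order at least $T/\log p$.

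Weaker hypotheses still exclude the benchmark multiplied by any power of $\log p$.

\begin{theorem}\label{sub}
Let $\hth$ be a polynomial time estimator and $K\ge1$ an integer. Assume either {\rm(H2)} and $0<c<1$, or {\rm(H3$_\alpha$)} with $1/2<\alpha<1$ and $0<c<2-1/\alpha$. Then each of the two bounds
\[
R_{\hth}(p,p,2)\ge p\,e^{(\log p)^c},\qquad
R_{\hth}\big(p,p^K,\lfloor\log p\rfloor\big)\ge p^K e^{(\log p)^c}
\]
holds for infinitely many $p$. Under {\rm(H3$_\alpha$)}, this remains true if the supremum in~\eqref{risk} is restricted to designs with entries $\pm1$ and $\sigma_p(X)\ge\sigma_1(X)/2$.
\end{theorem}

Thus the difficulty does not come from the conditioning of $X$, nor from large entries. With the same designs and complete responses, the estimators of~\cite{BSW,Giraud} attain the rate $r(p+n)$.

Each observation is a noisy linear functional of $A$, given by a matrix of rank one. Both theorems therefore apply to trace regression~\cite{RT,KLT}. In that model too, some condition on the design is necessary for efficient estimation at the fast rate.

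\section{Comments and extensions}
\subsection{Monotone dropout}
In the instances of Section~4, only one response is observed in each row. Hardness also holds for the classical dropout patterns, where the observed sets are nested.

\begin{corollary}\label{dropout}
The risk bounds of Theorems~\ref{main} and~\ref{sub} remain true if the supremum in~\eqref{risk} is taken over all integer designs and over the patterns $\Omega=\{(i,j):i\le m_j\}$ with $m_1\le\cdots\le m_n$ and $|\Omega|\le n^2p$.
\end{corollary}

\subsection{Multi-task learning with random designs}
A learner is given $r$ and a list of $N$ pairs $(x,j)\in\Z^p\times\{1,\ldots,n\}$, which describes the covariate law of each task. It receives $N$ i.i.d.\ examples $(x,j,y)$, where $(x,j)$ is uniform on the list and $y\sim\N(\langle x,A_j\rangle,1)$. We assume that $\rank(A)\le r$ and that $|\langle x,A_j\rangle|\le1$ on the list. The learner must predict $\langle x,A_j\rangle$. Its error is the expected mean square error over the list.

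\begin{corollary}\label{random}
Assume {\rm(H1)}. For every polynomial time learner and every $K\ge1$, there are $r$ and $\delta>0$ with the following property. For infinitely many $p$, some instance with $n=p^K$ tasks and $N\ge np^\delta$ examples forces an error larger than $(\log p)^{-3}$. When $K=1$ one can take $r=2$.
\end{corollary}

Without a constraint on time, uniform convergence bounds such as those of~\cite{Baxter,ABBSSU} require only a polylogarithmic number of examples per task for this accuracy.

\subsection{How large is the gap?}
The exponent $\delta$ in Theorem~\ref{main} is small and decreases with the running time. We now give evidence of a different kind that the loss at rank two is much larger.

Let $T\le p$. Under $\p_0$, the $T\times p$ matrices $X_1,\ldots,X_n$ have independent standard Gaussian entries. Under $\p_1$, we first draw a uniform plane in $\R^p$. For each $j$ independently, we draw a uniform orthonormal basis $(u_j,v_j)$ of this plane. The rows of $X_j$ are then i.i.d.\ $\N(0,I+v_jv_j^*-u_ju_j^*)$.

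\begin{proposition}\label{lowdeg}
{\rm(a)} If $\rho=16D^2nT^2/p^2<1$, every polynomial $F$ of degree at most $D$ in the entries of the $X_j$ satisfies
\[
\big(\E_1[F]-\E_0[F]\big)^2\le\frac{\rho}{1-\rho}\,\mathrm{Var}_0(F).
\]
{\rm(b)} Let $p$ and $nT$ tend to infinity. A polynomial time estimator with $R_{\hth}(p,n,2)\le nT/1000$ yields a polynomial time test between $\p_0$ and $\p_1$, with error probabilities at most $0.01+o(1)$.
\end{proposition}

Suppose that this testing problem is hard whenever $nT^2\le p^{2-\varepsilon}$, as (a) suggests. Then efficient estimators have a risk at least of order $p^{1-\varepsilon/2}\sqrt n$ for $n\le p^{2-\varepsilon}$. This is nearly $p^{3/2}$ when $n=p$. We do not derive this hardness from a standard hypothesis, and low degree predictions can fail~\cite{JV}.

\subsection{Limits of the results}
The theorems are conditional on the hypotheses of Section~2. They concern the fixed design minimax risk, and the unfavorable matrix $A$ depends on $X$ and $\Omega$. The observed entries of $XA$ are bounded in our instances, but the unobserved ones can be very large. We prove nothing for rank one, or for $X$ equal to the identity.

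\section{Proof of the main results}
\subsection{Proof of Proposition~\ref{bench}}
Set $N=|\Omega|$, $g=E_\Omega$ and $\Delta=2r(p+n)$. Let $Z$ be the supremum of $|\langle g,v\rangle|$ over the unit vectors $v\in\mathcal C_{2r}$. The definition of $\hth$ gives $\|\hth-(XA)_\Omega\|\le2\sigma Z$. If $N\le\Delta$, then $\E[Z^2]\le N\le\Delta$ and we are done.

Otherwise we use the following form of Warren's theorem~\cite[Proposition~5.5]{Alon}: $M\ge\Delta$ real polynomials of degree at most $2$ in $\Delta$ variables have at most $(16eM/\Delta)^\Delta$ sign patterns in $\{-,0,+\}^M$. The coordinates $v_i$ of a point of $\mathcal C_{2r}$ are quadratic in the $\Delta$ entries of two factors of $A$. Apply the bound to the polynomials $v_i-t/N$, for integers $|t|\le N$. Two unit vectors with the same pattern are at distance at most $N^{-1/2}$. Hence the unit vectors of $\mathcal C_{2r}$ have an $N^{-1/2}$-net $\mathcal S$ of unit vectors, with $|\mathcal S|\le(48eN^2)^\Delta$. We have $Z\le\max_{v\in\mathcal S}|\langle g,v\rangle|+\|g\|/\sqrt N$ and $\E[e^{\langle g,v\rangle^2/4}]=\sqrt2$. By Jensen's inequality, $\E[Z^2]\le8\log(\sqrt2\,|\mathcal S|)+2$. \hfill$\square$

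\subsection{Proof of Lemma~\ref{gauss}}
We drop the index $i$. For $1\le k\le\ell$ there are statistics $h_k(b)$ with $|h_k|\le H$ and $\E[h_k(b)\mid\omega]=\cos^k\omega$. For LPN, take $h_k=1$ for even $k$ and $h_k=b/(1-2\tau)$ for odd $k$. For CLWE, take
\[
h_k(b)=2^{-k}\sum_{t=0}^k\binom kt e^{(k-2t)^2/(2\ell^2)}\cos\big((k-2t)b\big).
\]
Let $\varphi$ be the standard Gaussian density and $\He_k$ the monic Hermite polynomials. Put $\mu=\sqrt2\lambda$, $B=4\sqrt{\log N}$ and
\[
G(y)=1+\sum_{k=1}^{\ell}\frac{\mu^k}{k!}\,h_k(b)\,\He_k(y).
\]
Note that $\mu B\le1/(4H)$. We have $\He_k(y)=\E[(y+\mathrm i\xi)^k]$ with $\xi\sim\N(0,1)$. So, for $|y|\le B$,
\[
|G(y)-1|\le H\big(\E[e^{\mu(B+|\xi|)}]-1\big)\le H(e^{2\mu B}-1)\le1 .
\]
By orthogonality, $\int\varphi G=1$ and $\int\varphi G^2\le1+H^2(e^{\mu^2}-1)\le2$. The Cauchy--Schwarz inequality then gives $\int_{|y|>B}\varphi|G|\le2N^{-4}$.

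Draw $y$ by rejection: propose $y\sim\varphi$ and accept it with probability $\frac12G(y)\mathbf 1_{|y|\le B}$. Each trial succeeds with probability at least $1/3$, so $10\ell$ trials all fail with probability at most $N^{-8}$. Given $b$, the density of the accepted value is within $4N^{-4}$ of $\varphi G$ in $L^1$. Moreover,
\[
\E[\varphi(y)G(y)\mid\omega]=\varphi(y)\sum_{k=0}^\ell\frac{(\mu\cos\omega)^k}{k!}\He_k(y).
\]
This is the truncated Hermite expansion of $\varphi(y-\mu\cos\omega)$. The remainder has $L^1$ norm at most $(\sum_{k>\ell}\mu^{2k}/k!)^{1/2}\le\mu^\ell\le N^{-4}$. Hence $y$ is within $N^{-3}$ of $\N(\mu\cos\omega,1)$ in total variation. Return $y'=(y+\xi)/\sqrt2$ and $y''=(y-\xi)/\sqrt2$, with a fresh $\xi\sim\N(0,1)$. \hfill$\square$

\subsection{The hard instance}
All limits are taken as $\ell\to\infty$. Let $p$ be even, let $n=p^K$, and let $T\to\infty$ and $d$ be integers. Set
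\begin{gather*}
N=nT,\qquad k=\lfloor\log n/\log T\rfloor,\qquad D=d+k,\\
L=1+\gamma\sqrt{2\ell\log(800T^2)},\qquad L'=1+2\gamma\ell .
\end{gather*}
We call these parameters \emph{admissible} if
\begin{equation}\label{adm}
T\le p,\qquad N\le e^{\ell/2},\qquad D\le\ell,\qquad \binom{\ell+D}{D}\le\frac p2,
\end{equation}
and if the following holds.
\begin{itemize}
\item For LPN, $d$ is the number of points of $\frac\pi2\Z$ in $[-L,L]$. These points are the nodes of Lemma~\ref{interp}.
\item For CLWE, the nodes are $z_1=\cdots=z_d=0$, and
\begin{equation}\label{acc}
(eL/d)^d\,(2L')^k\le1/N .
\end{equation}
\end{itemize}

Draw $N$ pairs $(a_i,b_i)$ and split the indices into $n$ consecutive groups of size $T$. Response $j$ is observed on the rows of group $j$. This defines $\Omega$, which we identify with $\{1,\ldots,N\}$.

The row $x_i$ of $X$ is built as follows. For LPN, it starts with the multilinear monomials of degree at most $D$ in $a_i$. For CLWE, it starts with the monomials of degree at most $D$ in the integer vector $\tilde a_i=\lfloor2^\ell a_i\rfloor$. In both cases it is completed to length $p$ with independent uniform signs. There are at least $p/2$ such \emph{sign columns}. By~\eqref{adm} we have $p\ge2\ell D$, so with probability $1-o(1)$ all the entries of $X$ are at most $4^{\ell D}\le2^p$ in absolute value. We give an arbitrary answer when this fails.

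Finally, set $\theta_i=\lambda\cos\omega_i$ and let $y',y''\in\R^N$ be given by Lemma~\ref{gauss}. Up to an error $N^{-2}$ in total variation, we may and do assume that, given $X$ and $\theta$, they are independent with law $\N(\theta,I)$.

\begin{lemma}\label{structure}
In the structured case, for admissible parameters and large $\ell$, the following holds with probability at least $0.98$. There is a matrix $A$ of rank at most $k+1$, depending only on $X$, $(a_i)_{i\le N}$ and the secret, such that
\[
\|(XA)_\Omega-\theta\|\le N^{-1/2}.
\]
If $n=p$, the same statement holds with rank at most $2$.
\end{lemma}

\noindent{\bf Proof.}
Set $u_i=\langle a_i,s\rangle$ for LPN and $u_i=2^{-\ell}\langle\tilde a_i,s\rangle$ for CLWE. Then $|u_i-\langle a_i,s\rangle|\le\gamma\ell2^{-\ell}\le1/N$. Expanding in monomials gives a linear map $Q\mapsto c(Q)\in\R^p$, defined on the polynomials of degree at most $D$, such that $\langle x_i,c(Q)\rangle=Q(u_i)$ for all $i$.

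Call $i$ an \emph{outlier} if $|u_i|>L$. By~\eqref{tail}, this has probability at most $1/(400T^2)$. Also $\max_i|u_i|\le L'$ with probability at least $1-2Ne^{-2\ell}$, and we work on this event.

A given group contains more than $k$ outliers with probability at most $(400T)^{-(k+1)}\le1/(400n)$. So, with probability at least $1-1/400$, no group does. Apply Lemma~\ref{interp} to the set of values $u_i$ taken by the outliers of group $j$. This gives a polynomial $Q_j\in\mathcal V$, of degree at most $D$, which equals $f$ at these values. Now let $i$ be any other index of the group. For LPN, $u_i$ is a node, so $Q_j(u_i)=f(u_i)$. For CLWE,
\[
|Q_j(u_i)-f(u_i)|\le L^d(2L')^k/d!\le1/N
\]
by~\eqref{acc}. Set $A_j=\lambda c(Q_j)$. Every column lies in $c(\mathcal V)$, so $\rank(A)\le k+1$. Each coordinate of $(XA)_\Omega-\theta$ is at most $2\lambda/N\le1/N$ in absolute value.

Suppose now that $n=p$. Call a group \emph{bad} if it contains an outlier. The expected number of rows in bad groups is at most $NT/(400T^2)=p/400$. So this number is at most $p/4$ with probability at least $0.99$. The sign columns are independent of the $a_i$. A uniform vector of $\{\pm1\}^q$ lies in a given subspace of dimension $t$ with probability at most $2^{t-q}$. Hence, with probability at least $1-p2^{-p/4}$, the rows of the bad groups are linearly independent on the sign columns. There is then a vector $w$, supported on these columns, with
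\[
\langle x_i,w\rangle=\theta_i-\lambda P(u_i)\qquad\text{for every $i$ in a bad group.}
\]
Set $A_j=\lambda c(P)+w$ if group $j$ is bad, and $A_j=\lambda c(P)$ otherwise. This matrix has rank at most $2$. The fit is exact on the bad groups. On the other groups, the previous bounds apply with $O=\emptyset$. \hfill$\square$

\subsection{From estimation to testing}
\begin{lemma}\label{test}
Let $\hth$ be computed from $(X,\Omega,y')$ and independent randomness. Let $\bar\theta$ be its projection onto $[-\lambda,\lambda]^N$. Assume that, in the structured case, $\|\hth-\theta\|\le0.11\lambda\sqrt N$ with probability at least $0.8$. Then the test which answers ``structured'' when $\langle\bar\theta,y''\rangle\ge N\lambda^2/10$ is correct with probability at least $0.8-o(1)$ in both cases.
\end{lemma}

\noindent{\bf Proof.}
Note that $\lambda\to0$ and $N\lambda^2\to\infty$.

\emph{Structured case.} We have $\E[\cos^2\omega_i]\ge1/2$ for every secret. So $\|\theta\|\ge\lambda\sqrt N/2$ with probability $1-o(1)$. The projection does not increase the distance to $\theta$. Hence, with probability at least $0.8-o(1)$,
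\[
\langle\bar\theta,\theta\rangle\ge\|\theta\|\big(\|\theta\|-\|\bar\theta-\theta\|\big)\ge0.19\,N\lambda^2 .
\]
The remaining term $\langle\bar\theta,y''-\theta\rangle$ is centered, with variance at most $N\lambda^2$. Chebyshev's inequality concludes.

\emph{Null case.} The $\theta_i$ are i.i.d., centered, bounded by $\lambda$ and independent of $X$. Let $\pi(y)=\E[\theta_i\mid y_i'=y]$ and $\Psi(t)=\E[\mathrm{sign}\,\pi(t+\xi)]$ with $\xi\sim\N(0,1)$. Since $|\Psi'|\le\E|\xi|\le1$,
\[
\E|\pi(y_i')|=\E[\theta_i\Psi(\theta_i)]=\E\big[\theta_i(\Psi(\theta_i)-\Psi(0))\big]\le\lambda^2 .
\]
Given $X$, $y'$ and $\hth$, the $y_i''$ are independent, with means $\pi(y_i')$ and variances at most $2$. So $\langle\bar\theta,y''\rangle$ has conditional mean at most $\lambda\sum_i|\pi(y_i')|$ and conditional variance at most $2N\lambda^2$. By the inequalities of Markov and Chebyshev, it exceeds $N\lambda^2/10$ with probability at most $20\lambda+800/(N\lambda^2)=o(1)$. \hfill$\square$

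\begin{lemma}\label{reduction}
Let $\hth$ be a polynomial time estimator. Take admissible parameters, and either $k+1\le r\le p$, or $n=p$ and $r=2$. If
\[
R_{\hth}(p,n,r)\le N\lambda^2/1000\qquad\text{for all large }\ell,
\]
then the testing problem can be solved in time $p^{C'}$. The constant $C'$ depends only on $K$ and on the exponent of the running time of $\hth$.
\end{lemma}

\noindent{\bf Proof.}
Run $\hth$ on $(X,\Omega,r,y')$. The input has length at most $p^{K+4}$, which gives the bound on the time. In the structured case, condition on the event of Lemma~\ref{structure} and on the variables that determine $A$. The law of $y'$ is within $N^{-1/2}$ of $\N((XA)_\Omega,I)$ in total variation. By Markov's inequality, $\|\hth-(XA)_\Omega\|\le0.1\lambda\sqrt N$ with conditional probability at least $0.9-o(1)$. The hypothesis of Lemma~\ref{test} follows for large $\ell$. \hfill$\square$

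\subsection{Proof of Theorem~\ref{main}}
We first give admissible parameters for CLWE. Set $J=10K+16$. Let $\kappa$ satisfy $\ell^{-1/(2J)}\le\kappa\le\kappa_0$, where $\kappa_0$ is small enough in terms of $\gamma$ and $K$. Take
\begin{equation}\label{param}
d=\lceil\kappa\ell\rceil,\qquad p=2\lceil\kappa^{-4\kappa\ell}\rceil,\qquad T=\lceil\exp(\kappa^J\ell)\rceil .
\end{equation}
For large $\ell$ we have
\[
T\le p\le\kappa^{-5\kappa\ell},\qquad N\le\kappa^{-5(K+1)\kappa\ell}\le e^{\ell/2},
\]
\[
k\le5K\kappa^{1-J}\log(1/\kappa)\le\kappa^{-J}\le\sqrt\ell .
\]
Since $\kappa\ell\ge\ell^{3/4}$, this gives $D\le2\kappa\ell$ and $(2L')^k\le\kappa^{-\kappa\ell}$. Then
\[
\binom{\ell+D}{D}\le(2e\ell/D)^D\le(e/\kappa)^{2\kappa\ell}\le p/2,
\]
so~\eqref{adm} holds. Next, $L\le3\gamma\kappa^{J/2}\ell$, so that $eL/d\le\kappa^{J/2-2}$. Therefore
\[
(eL/d)^d(2L')^k\le\kappa^{(J/2-3)\kappa\ell}=\kappa^{5(K+1)\kappa\ell}\le1/N,
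\]
which is~\eqref{acc}.

Now fix a constant $\kappa\le\kappa_0$ such that $5C'\kappa\log(1/\kappa)\le c_0$. Then $p^{C'}\le e^{c_0\ell}$. Take $r=\lfloor\kappa^{-J}\rfloor+1$, or $r=2$ when $K=1$. By (H1) and Lemma~\ref{reduction}, for infinitely many $\ell$,
\begin{equation}\label{lower}
R_{\hth}(p,n,r)>\frac{N\lambda^2}{1000}=\frac{nT}{576000\,H^2\log N}.
\end{equation}
As $\log p\le\ell$, we have $T\ge p^{\kappa^J}$. Also $\log N\le(K+1)\log p$. Both parts of the theorem follow with $\delta=\kappa^J/2$. \hfill$\square$

\subsection{Proof of Theorem~\ref{sub}}
The first bound is obtained with $K=1$ and $r=2$. The second is obtained with $r=\lfloor\log p\rfloor$.

Under (H2), use~\eqref{param} with $\kappa=\ell^{-\varepsilon}$, where $0<\varepsilon\le1/(2J)$ and $1-J\varepsilon>c$. For large $\ell$, we have $p^{C'}\le\exp(\ell^{1-\varepsilon/2})$ and $k+1\le\sqrt\ell+1\le\lfloor\log p\rfloor$. So~\eqref{lower} holds for infinitely many $\ell$. We conclude with $T\ge\exp((\log p)^{1-J\varepsilon})$.

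Under (H3$_\alpha$), choose $\beta\in(1/2,\alpha)$ with $c<2-1/\beta$. Take
\[
p=2\lceil\exp(\ell^\beta)\rceil,\qquad T=\lceil\exp(2(\log p)^c)\rceil .
\]
Then $d\le2L=O(\ell^{(1+\beta c)/2})$ and $k\le K(\log p)^{1-c}$. Since $(1+\beta c)/2<\beta$, we get $D\log(\ell+1)=o(\log p)$. The bound $\binom{\ell+D}{D}\le(\ell+1)^D$ shows that the parameters are admissible. For large $\ell$, we have $k+1\le\lfloor\log p\rfloor$ and $p^{C'}\le\exp(\ell^\alpha)$. So~\eqref{lower} holds for infinitely many $\ell$, and it gives the two bounds.

In this last case the rows $x_i$ are i.i.d., with entries $\pm1$ and $\E[x_ix_i^*]=I$. Since $N\ge pT$, the matrix Chernoff inequality~\cite[Theorem~1.1]{Tropp} shows that all the eigenvalues of $X^*X/N$ lie in $[1/2,3/2]$ with probability at least $1-2pe^{-T/10}=1-o(1)$. Hence Lemma~\ref{reduction} only uses the risk bound on designs with entries $\pm1$ and $\sigma_p(X)\ge\sigma_1(X)/2$. \hfill$\square$

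\subsection{Proof of Corollary~\ref{dropout}}
We first bound the matrix $A$ of Lemma~\ref{structure}. The Newton forms of $P$ and $Q_j$ have at most $D$ nodes, all in $[-L',L']$, and divided differences bounded by $1$. Also $\|s\|_1\le\gamma\ell$. So $c(P)$ and $c(Q_j)$ have $\ell^1$ norm at most $\ell^{3D}\le2^p$ for large $\ell$. By Cramer's rule, $w$ can be chosen with entries at most $p!\,(1+4^p)$. Thus all the entries of $A$ are at most $2^{p^2}$.

Let $M=2^{p^3}$. Multiply the rows of group $j$ by $M^j$, and replace $A_j$ by $M^{-j}A_j$. This preserves the rank and the means on $\Omega$. Now let response $j$ be observed on the groups $1,\ldots,j$, and fill the new entries with independent $\N(0,1)$ variables. The pattern is monotone, with at most $n^2p$ entries. In the model, each new entry has a mean at most $p\,2^{p+p^2}/M$ in absolute value. So the law of the data is within $o(1)$ of the model in total variation. The input length is still polynomial in $p$. Keeping only the estimates on $\Omega$, we conclude as in Lemma~\ref{reduction}, with a larger $C'$. \hfill$\square$

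\subsection{Proof of Corollary~\ref{random}}
Take the list of the $N$ rows of the hard instance, each with its group, and let $M=\lceil\log N\rceil$. Draw $N$ indices uniformly with replacement. With probability at least $1-N/M!=1-o(1)$, no index is drawn more than $M$ times. Complete $y_i'$ with $M-1$ fresh standard Gaussian variables, and apply a rotation of $\R^M$ which maps the first basis vector to $M^{-1/2}(1,\ldots,1)$. This gives $M$ independent $\N(\theta_i/\sqrt M,1)$ variables, which we use as labels for the draws of $i$.

In the structured case, on the event of Lemma~\ref{structure}, the examples are within $o(1)$ of the model with matrix $A/\sqrt M$, whose means on the list are bounded by $1$. Suppose that the learner has error at most $(\log p)^{-3}$ for all large $\ell$. Its predictions, multiplied by $\sqrt M$, then estimate $(XA)_\Omega$ in this model with a risk at most $MN(\log p)^{-3}=o(N\lambda^2)$. By Markov's inequality, Lemma~\ref{test} applies. With the parameters~\eqref{param} and a small constant $\kappa$, this contradicts (H1). \hfill$\square$

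\subsection{Proof of Proposition~\ref{lowdeg}}
(a) Let $(h_\nu)$ be the orthonormal Hermite basis under $\p_0$. By the Cauchy--Schwarz inequality, it is enough to bound $\sum_{1\le|\nu|\le D}(\E_1[h_\nu])^2$. For a single row with covariance $I+\Delta$, we have $\E[e^{\langle x,\xi\rangle-\|\xi\|^2/2}]=e^{\xi^*\Delta\xi/2}$. This gives the standard identity of formal power series (compare~\cite{BKW2})
\[
\sum_\nu t^{|\nu|/2}\,\E_\Delta[h_\nu]\,\E_{\Delta'}[h_\nu]=\det(I-t\Delta\Delta')^{-1/2}.
\]
Take two independent planes, with orthonormal bases $U$ and $U'$, and set $x=\sigma_1(U^*U')^2$. Write $\Delta_j=v_jv_j^*-u_ju_j^*$, and $\Delta_j'$ for its analogue in the second plane. The matrix $\Delta_j\Delta_j'$ has at most two nonzero eigenvalues, of modulus at most $x$. So the coefficient of $t^k$ in $\det(I-t\Delta_j\Delta_j')^{-T/2}$ is at most $\binom{T+k-1}{k}x^k\le(Tx)^k$ in absolute value.

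Given the planes, $\Delta_j$ has the same law as $-\Delta_j$, so the odd coefficients have mean zero. The averaged series for one $j$ is thus dominated, term by term, by $(1-T^2x^2t^2)^{-1}$. The product over $j$ has only even terms, and its coefficient of $t^{2k}$ is at most $(nT^2x^2)^k$. This coefficient corresponds to $|\nu|=4k$.

Each of the four entries of $U^*U'$ is distributed as a coordinate of a uniform unit vector. Its moment of order $4k$ is at most $(4k/p)^{2k}$, so $\E[x^{2k}]\le(16k/p)^{2k}$. Summing over $1\le k\le D/4$ gives at most $\sum_{k\ge1}\rho^k$.

(b) Stack the $X_j$ into a matrix with $N=nT$ rows, and observe response $j$ on block $j$. Draw $\theta$ uniformly in $\{\pm1\}^N$ and set $M=(np)^2$. Add $\theta/M$ to the first column, multiply the matrix by $M^4$ and round it to an integer matrix $X$. Run $\hth$ on $y\sim\N(\theta,I)$, and decide for $\p_1$ when $\|\hth-\theta\|^2\le N/9$.

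Under $\p_1$, we have $X_ju_j=0$. With probability at least $1-n\sqrt p/M$, all the first coordinates satisfy $|u_{j,1}|\ge1/M$. The matrix with columns $A_j=M^{-3}u_j/u_{j,1}$ has rank at most $2$, and $\|(XA)_\Omega-\theta\|\le\sqrt{Np}/M^2=o(1)$. By Markov's inequality, the test is correct with probability at least $0.99-o(1)$.

Under $\p_0$, the pair $(X,\theta)$ is within $\sqrt N/M=o(1)$ of an independent pair in total variation. For an independent pair, the $\theta_i$ are conditionally independent given $(X,y)$. The Bayes error for $\theta_i$ is $\p(\xi>1)>0.15$, with $\xi\sim\N(0,1)$. By Chebyshev's inequality, $\hth_i\theta_i\le0$ for at least $0.15N$ indices, with probability $1-o(1)$. Then $\|\hth-\theta\|^2\ge0.15N$ and the test is correct. \hfill$\square$

\end{document}
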